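\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}

\newenvironment{proof}{\noindent{\it Proof:} }{\mbox{}\hfill$\Box$\par\medskip}
\newenvironment{ex}{\par\medskip\noindent{\it Example:} }{\par\medskip}
\newenvironment{rem}{\par\medskip\noindent{\it Remark:} }{\par\medskip}

\newcommand{\C}{{\mathbb C}}
\newcommand{\md}{{\rm d}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cW}{{\cal W}}

\begin{document}

\begin{center}
{\LARGE Gauge orbits of quantized\\[0.3em] dynamical symplectic reduction}
\vspace{1.5em}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
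\end{center}

\begin{abstract}
In the algebraic quantization of a Hamiltonian constraint, a clock is known to fix the gauge infinitesimally. Here, the global gauge orbits are determined. For every constraint with a canonically conjugate clock, and for every polynomial constraint in canonical variables, two constrained states are gauge equivalent exactly when they agree on the weak Dirac observables. Necessary and sufficient conditions for a clock to fix the gauge globally follow. They fail for the harmonic oscillator, for which Gribov copies are constructed explicitly.
\end{abstract}

\section{Introduction}

In a time-reparameterization invariant system, the dynamics is the gauge flow of a constraint $C$. Classically, evolution is recovered by choosing a clock $Z$ with $\{Z,C\}=1$ and cutting the constraint surface along $Z=t$. The cut represents the reduced phase space if it is {\em global}, meeting every gauge orbit, and {\em incisive}, meeting no orbit twice. This paper decides when these two properties hold after quantization.

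We work in the framework of Bojowald and Tsobanjan \cite{BT}. Constrained states are linear functionals on a $*$-algebra $\cA$ that vanish on $\cA C$, every element of $\cA C$ generates a gauge flow, and physical states are the gauge orbits that are positive on the Dirac observables. A clock comes with a ``fashionable'' algebra $\cF$ of evolving degrees of freedom. The main result of \cite{BT}, Proposition~2 there, says that the gauge flows are transversal to the surfaces of constant time, that $C$ induces a dynamical flow on $\cF$, and that each positive state on $\cF$ specifies a physical state.

Transversality is an infinitesimal statement. Section~3.5 of \cite{BT} leaves open whether every orbit meets a surface of constant time, and whether one orbit can contain two positive states at the same time, in analogy with Gribov copies \cite{Gribov}. The expectation that it cannot is expressed there and in \cite[Section~5]{BTTime}. Whether the Dirac observables distinguish all orbits is asked in \cite[Section~2.4]{BTFrozen}. The framework extends the semiclassical treatment of \cite{Effective}, and it has been related to Hilbert-space quantum reference frames in \cite{DHT}. To our knowledge, these questions have remained open. Moreover, \cite{BT} assumes without proof that flow equations are uniquely solvable. We will see that this assumption fails whenever there is a clock, and so we work directly with the solutions of these equations.

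Our results are as follows.
\begin{itemize}
\item If $[Z,C]=i\hbar\one$ for some $Z\in\cA$, two constrained states are gauge equivalent if and only if they agree on the weak Dirac observables. Two flows, with lapse functions $(Z-a)^2$ and $(Z-b)^2$, suffice to connect them (Theorem~\ref{th:Orbits}). No further hypothesis on $\cA$ is needed.
\item A surface of constant time is global (incisive) if and only if evaluation of Dirac observables at that time is injective (surjective). It is always global if $\cA$ has countable dimension. For polynomial Hamiltonians, positive states on $\cF$ correspond bijectively to physical states at all times if and only if the Heisenberg evolution is polynomial in time (Theorem~\ref{th:Section}).
\item The description of the orbits holds for every non-constant polynomial constraint in canonical variables, whether or not it can be deparameterized (Theorem~\ref{th:General}).
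\end{itemize}
One may prefer to admit only flows given by a convergent exponential series, which are unique. We do not determine the orbits of this smaller relation. We do prove that it has the same continuous invariants, and that it already produces Gribov copies whenever a time-independent Hamiltonian has two different eigenvalues (Proposition~\ref{prop:Gribov}).

The proofs treat a flow equation as a module over a polynomial ring and steer its solutions through free generators, an idea from linear control theory \cite{Fliess}. They combine it with an interpolation theorem of Eidelheit \cite{Eidelheit} and with estimates for modules over Weyl algebras. Section~\ref{sec:Prelim} collects definitions and general facts about flows. Section~\ref{sec:Linear} treats constraints with a clock, and Section~\ref{sec:General} treats polynomial constraints.

\section{Preliminary constructions} \label{sec:Prelim}

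\subsection{Constrained states}

Throughout, $(\cA,C)$ is a singly constrained quantum system \cite{BT}: $\cA$ is a complex, associative, unital $*$-algebra, and $C=C^*\in\cA$ has no left inverse and is not a divisor of zero. As in \cite{BTFrozen}, a {\em state} is any linear functional with $\omega(\one)=1$. (The continuity required in \cite{BT} is discussed after Lemma~\ref{lem:Boas}.) A state is {\em positive} on a $*$-subalgebra if $\omega(BB^*)\geq0$ for all its elements $B$. The set $\Gamma_C$ of states that vanish on $\cA C$ carries the topology of pointwise convergence.

\begin{defi} \label{def:Flow}
A {\em flow line} of $AC$, where $A\in\cA$, is a family $\omega_\lambda\in\Gamma_C$, $0\leq\lambda\leq1$, with
\[
 i\hbar\frac{\md}{\md\lambda}\omega_\lambda(B)=\omega_\lambda([B,AC])\quad\mbox{for all }B\in\cA\,.
\]
It is {\em entire} if every $\omega_\lambda(B)$ extends to an entire function of $\lambda$. Two states are {\em gauge equivalent}, $\omega\sim_C\psi$, if they are connected by a finite chain of flow lines. A {\em physical state} is an equivalence class, or {\em orbit}, whose members are positive on the commutant $\cA_{\rm obs}$ of $C$.
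\end{defi}
Rescaling $A$ changes the length or the direction of a flow line. This is therefore the equivalence relation of \cite{BT}, stated without presupposing uniqueness.

Constrained states are functionals on the left $\cA$-module $\cM=\cA/\cA C$. With $D=iC/\hbar$, the flow equation reads
\begin{equation} \label{eq:Flow}
 \frac{\md}{\md\lambda}\omega_\lambda(m)=\omega_\lambda(ADm)\,,\qquad m\in\cM\,.
\end{equation}
An entire flow line is determined by its initial state, through the series $\sum_n\lambda^n\omega_0((AD)^nm)/n!$.

\begin{defi}
The space of {\em weak Dirac observables} is $\cO=\{m\in\cM: Dm=0\}$. It consists of the classes of all $B\in\cA$ with $[B,C]\in\cA C$.
\end{defi}
By (\ref{eq:Flow}), the values of a state on $\cO$ are constant along every flow line.

\subsection{Flow equations}

Let $T$ be a linear operator on a complex vector space $N$, with algebraic dual $N^*$. A {\em $T$-solution} is a linear map $f\colon N\to C^\infty[0,1]$, $v\mapsto f_v$, with $f_{Tv}=f_v'$. In other words, it is a homomorphism of $\C[x]$-modules, where $x$ acts as $T$ on $N$ and as $\md/\md\lambda$ on functions. Its initial and final values are functionals $f(0),f(1)\in N^*$. The flow lines of $AC$ are the $AD$-solutions on $\cM$ with normalized initial value.

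We call $f$ a {\em null solution} if $f(0)=0$. Equivalently, $f$ takes values in the space $\cK$ of smooth functions whose Taylor series at $0$ vanishes. We write
\[
 R(N,T)=\{f(1): f\mbox{ is a null solution}\}\subset N^*\,.
\]
Existence without uniqueness is a familiar feature of such infinite linear systems; see \cite{Herzog}. We need the following facts.

\begin{lemma} \label{lem:Solutions}
Let $T$ be a linear operator on $N$.
\begin{enumerate}
\item Every $\omega\in N^*$ is the initial value of a $T$-solution.
\item A null solution on a $T$-invariant subspace extends to a null solution on $N$.
\item Let $N$ be the union of subspaces $0=N_{-1}\subset N_0\subset N_1\subset\cdots$, and let $\deg v$ be the least $n$ with $v\in N_n$. If $\deg Tv>\deg v$ for all $v\neq0$, then $R(N,T)=N^*$.
\item Given a $T$-solution $f$ and a finite-dimensional $V\subset N$, there is a $T$-solution $g$, with all $g_v$ entire, such that $g(0)=f(0)$ and $g(1)=f(1)$ on $V$.
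\end{enumerate}
\end{lemma}
\begin{proof}
Every non-zero polynomial in $\md/\md\lambda$ is bijective on $\cK$ and surjective on entire functions. Both spaces are thus divisible, hence injective, modules over the principal ideal domain $\C[x]$. This proves 2.

By Borel's theorem, every formal power series is the Taylor series of a smooth function. The Taylor map $C^\infty[0,1]\to\C[[\lambda]]$ is therefore surjective. Its kernel $\cK$ is injective, so it has a $\C[x]$-linear right inverse. Applying this inverse to $\sum_n\omega(T^nv)\lambda^n/n!$ proves 1.

For 3, choose $V_0\subset V_1\subset\cdots$ with $N_n=V_n\oplus(N_n\cap TN)$, and let $V$ be their union. Each $v\in N_n$ is of the form $v_0+Tv'$ with $v_0\in V$ and $v'\in N_{n-1}$, so $V$ generates the module $N$. Since $T$ is injective and $V\cap TN=0$, a basis of $V$ generates $N$ freely. Given $\chi\in N^*$, Borel's theorem provides, for each basis element $e$, a function $f_e\in\cK$ with $f_e^{(n)}(1)=\chi(T^ne)$ for all $n$. These functions define a null solution with $f(1)=\chi$.

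For 4, split the finitely generated module $\C[T]V$ into its torsion part and a free part. On the torsion part, each $f_v$ solves a linear equation with constant coefficients and is already entire. For each generator $e$ of the free part, replace $f_e$ by a polynomial that shares sufficiently many derivatives with it at $0$ and at $1$. Extend the result to $N$ by injectivity.
\end{proof}

\begin{rem}
If $[Z,C]=i\hbar\one$, the classes of $Z,Z^2,\ldots$ in $\cM$ are linearly independent, and $Z^2D$ maps $Z^n$ to $nZ^{n+1}$. By parts 3 and 2, there are non-zero null solutions for $Z^2D$ on $\cM$. Infinitely many flow lines of $Z^2C$ thus start at every constrained state.
\end{rem}

The next lemma reduces the description of the orbits to a statement about null solutions.

\begin{lemma} \label{lem:Reduction}
Suppose that $Y_1,Y_2\in\cA$ satisfy $R(\cM,DY_1)+R(\cM,DY_2)=\cM^*$. Then the following are equivalent for $\omega,\psi\in\Gamma_C$:
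\begin{enumerate}
\item[{\rm(a)}] $\omega\sim_C\psi$.
\item[{\rm(b)}] $\omega$ and $\psi$ agree on $\cO$.
\item[{\rm(c)}] Some flow line of $Y_1C$ starting at $\omega$ and some flow line of $Y_2C$ starting at $\psi$ end at the same state.
\item[{\rm(d)}] $\Phi(\omega)=\Phi(\psi)$ for every continuous $\Phi\colon\Gamma_C\to\C$ that is constant along entire flow lines.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly (c) implies (a), and (a) implies (b). Assume (b). By Lemma~\ref{lem:Solutions}.1, there are flow lines of $Y_1C$ from $\omega$ to some $\omega'$, and of $Y_2C$ from $\psi$ to some $\psi'$. The difference $\psi'-\omega'$ vanishes on $\cO=\ker D$. It can therefore be written as $(\chi_1-\chi_2)\circ D$ with $\chi_j\in R(\cM,DY_j)$. If $f$ is a null solution for $DY_j$ with $f(1)=\chi_j$, then $m\mapsto f_{Dm}$ is a null solution for $Y_jD$ with final value $\chi_j\circ D$. Adding these null solutions to the two flow lines makes both end at $\omega'+\chi_1\circ D=\psi'+\chi_2\circ D$. This is (c).

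By Lemma~\ref{lem:Solutions}.4, applied to all $V$ that contain $\one$, the pair of end points of any flow line is the limit of a net of such pairs for entire flow lines. Hence (a) implies (d). Taking $\Phi$ to be evaluation at an element of $\cO$ shows that (d) implies (b).
\end{proof}

\subsection{Clocks and polynomial algebras}

Following \cite{BT}, a {\em clock} is an element $Z=Z^*$, with commutant $Z'$, together with a unital $*$-subalgebra $\cF\subset Z'$ such that $Z'=\cF\oplus(Z-t)Z'$ for every real $t$. It {\em deparameterizes} $C$ if $[Z,C]=i\hbar\one$, $\cA=Z'\oplus\cA C$, and $Z'$ and $C$ generate $\cA$. In this case we identify $\cM$ with $Z'$, on which $D$ acts as the derivation $[\,\cdot\,,C]/(i\hbar)$. Then $\cO=Z'\cap\cA_{\rm obs}$ is a $*$-algebra.

\begin{defi}
The {\em surface of constant time} $\Sigma_t$ is the set of $\omega\in\Gamma_C$ that vanish on $(Z-t)Z'$. The {\em evaluation map} $\epsilon_t\colon\cO\to\cF$ is the restriction to $\cO$ of the projection $Z'\to\cF$ along $(Z-t)Z'$.
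\end{defi}
The map $\epsilon_t$ is a unital $*$-homomorphism. Restriction identifies $\Sigma_t$ with the set of all states on $\cF$. The points of $\Sigma_t$ that are positive on $\cF$ are the {\em almost-positive} states of \cite{BT}.

A {\em polynomial algebra} is a $*$-algebra $\cF$ with self-adjoint generators $A_1,\ldots,A_r$ whose commutators are linear combinations of $\one$ and the $A_i$, and whose ordered monomials form a basis. Weyl algebras and enveloping algebras are examples. We write $\cF[Z,E]$ for the algebra obtained by adjoining self-adjoint elements that commute with $\cF$ and satisfy $[Z,E]=i\hbar\one$. A {\em parameterized particle} is the system $\cA=\cF[Z,E]$, $C=E+h$, where $\cF$ is a polynomial algebra and $h=h^*\in\cF[Z]$. It is deparameterized by $(Z,\cF)$, with $Z'=\cF[Z]$ \cite[Section~3.4]{BT}.

The following is an analog of a theorem of Boas \cite{Boas}. For results of this kind on operator algebras, see \cite{Schmuedgen}.

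\begin{lemma} \label{lem:Boas}
Let $\chi$ be a hermitian functional on a polynomial algebra $\cF$, with $\chi(\one)=0$. There is a state $\gamma$ such that $\gamma+\chi$ and $\gamma-\chi$ are both positive.
\end{lemma}
\begin{proof}
Symmetric ordering identifies $\cF$ with $\C[x_1,\ldots,x_r]$. The involution becomes complex conjugation, and the two products agree in top degree. Let $\cF_n$ be the space of elements of degree at most $n$, and let $\gamma_n(F)$ be the Gaussian average of the homogeneous part of $F$ of degree $2n$. On $\cF_n$, the hermitian form $\gamma_n(FG^*)$ is positive semidefinite with kernel $\cF_{n-1}$, while the forms of $\gamma_j$ with $j>n$ vanish.

In finite dimensions, a hermitian form that is positive definite on the kernel of a positive semidefinite form becomes positive definite when a large multiple of the latter is added. Starting with $c_0=1$, we can thus choose $c_1,c_2,\ldots$ successively so that the forms of $\sum_{j\leq n}c_j\gamma_j\pm\chi$ are positive definite on $\cF_n$. Take $\gamma=\sum_jc_j\gamma_j$.
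\end{proof}
In particular, every functional on a polynomial algebra is a linear combination of positive ones. If positive functionals are continuous, as in \cite{BT}, then requiring continuity of states is no restriction for these algebras.

\section{Quantum gauge orbits: Linear case} \label{sec:Linear}

Our first result describes the orbits of any constraint that has a canonical conjugate.

\begin{theo} \label{th:Orbits}
Let $Z\in\cA$ satisfy $[Z,C]=i\hbar\one$, and let $a\neq b$ be real. Two states in $\Gamma_C$ are gauge equivalent if and only if they agree on the weak Dirac observables. More precisely, statements {\rm(a)--(d)} of Lemma~\ref{lem:Reduction} are equivalent, with $Y_1=(Z-a)^2$ and $Y_2=(Z-b)^2$.
\end{theo}
It leads to the global form of \cite[Proposition~2]{BT}.

\begin{theo} \label{th:Section}
Let $C$ be deparameterized by $(Z,\cF)$.
\begin{enumerate}
\item Restriction to $\cO$ is a bijection from orbits to states on $\cO$, and from physical states to positive states on $\cO$. The point of $\Sigma_t$ given by a state $\tilde\omega$ on $\cF$ lies on the orbit $\tilde\omega\circ\epsilon_t$.
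\item $\Sigma_t$ meets every orbit if and only if $\epsilon_t$ is injective. This holds for all $t$ if $\cA$ has countable dimension.
\item $\Sigma_t$ meets no orbit twice if and only if $\epsilon_t$ is surjective.
\item For a parameterized particle, the following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] For every $t$, no orbit contains two almost-positive states of $\Sigma_t$.
\item[{\rm(ii)}] For every $t$, each physical state contains exactly one almost-positive state of $\Sigma_t$.
\item[{\rm(iii)}] For every $t$, $\epsilon_t\colon\cO\to\cF$ is an isomorphism.
\item[{\rm(iv)}] Each generator $A_i$ of $\cF$ is annihilated by some power of $D$.
\end{enumerate}
\end{enumerate}
\end{theo}
Condition (iv) says that the solutions of the Heisenberg equations are polynomials in time. We prove the two theorems in Sections~\ref{sec:ProofOrbits} and \ref{sec:ProofSection}, and turn to examples in Section~\ref{sec:Examples}.

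\subsection{Proof of the description of orbits} \label{sec:ProofOrbits}

Since $[D,Z]=\one$, the space $\cM$ is a module over the Weyl algebra $\cW$ generated by $Z$ and $D$. Put $T_a=D(Z-a)^2$. By Lemma~\ref{lem:Reduction}, Theorem~\ref{th:Orbits} follows from

\begin{prop} \label{prop:Weyl}
If $a\neq b$, then $R(N,T_a)+R(N,T_b)=N^*$ for every left $\cW$-module $N$.
\end{prop}

We begin with a criterion for arbitrary pairs of operators. A vector is {\em $T$-torsion} if a non-zero polynomial in $T$ annihilates it. For a finite-dimensional $V\subset N$, let $V^T$ be the set of $v\in N$ such that
\[
 q(T)v\in V+TV+\cdots+T^nV
\]
for some $n\geq0$ and some monic polynomial $q$ of degree $n$.

\begin{lemma} \label{lem:Criterion}
Let $T_1,T_2$ be operators on a space $N$ of at most countable dimension. Suppose that no non-zero vector is both $T_1$-torsion and $T_2$-torsion, and that $V^{T_1}\cap V^{T_2}$ spans a finite-dimensional space for every finite-dimensional $V$. Then $R(N,T_1)+R(N,T_2)=N^*$.
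\end{lemma}
\begin{proof}
We use Eidelheit's theorem \cite{Eidelheit}, \cite[Theorem~26.27]{MeiseVogt}. Let $X$ be a Fr\'echet space and $L$ a space of continuous functionals on $X$, of at most countable dimension. Suppose that, for each continuous seminorm, the elements of $L$ bounded by a multiple of that seminorm form a finite-dimensional space. The theorem states that every linear functional on $L$ is then evaluation at a point of $X$.

Consider first a single operator $T$. Its null solutions are the linear maps $f\colon N\to C[0,1]$ with $f_v(\lambda)=\int_0^\lambda f_{Tv}$. They form a Fr\'echet space $X_T$ with seminorms $\|f\|_V=\max_v\sup|f_v|$, where $v$ runs through a fixed basis of a finite-dimensional subspace $V$. The module $\cK$ is a vector space over the field $\C(x)$. Null solutions are therefore the same as $\C(x)$-linear maps from $\tilde N=\C(x)\otimes_{\C[x]}N$ to $\cK$. The kernel of $N\to\tilde N$ consists of the torsion vectors. Hence $f_v(1)$ vanishes for all $f\in X_T$ only if $v$ is $T$-torsion.

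We claim that a bound $|f_v(1)|\leq c\|f\|_V$ on $X_T$ implies $v\in V^T$. Let ${\cal P}$ be the principal ideal domain of rational functions that are finite at infinity. The ${\cal P}$-submodule $\Lambda\subset\tilde N$ generated by $V$ has a finite basis, which extends to a $\C(x)$-basis $(e_i)$ of $\tilde N$. Write $v=\sum_i\rho_ie_i$. Fix $i$, and let $f$ map $e_i$ to an arbitrary $g\in\cK$ and all other basis elements to zero. Then $f_v=\rho_i(\md/\md\lambda)g$.

If $e_i\notin\Lambda$, then $\|f\|_V=0$ for every $g$, so $\rho_i=0$. If $e_i\in\Lambda$, then $\|f\|_V\leq c'\sup|g|$, because an element of ${\cal P}$ acts on $\cK$ as a constant plus convolution with a smooth function. For a non-constant polynomial $q$, the value of $q(\md/\md\lambda)g$ at $1$ is not bounded by any multiple of $\sup|g|$. The polynomial part of $\rho_i$ is therefore constant, that is, $\rho_i\in{\cal P}$. Thus $v\in\Lambda$. Clearing denominators, and multiplying by a further monic polynomial to remove torsion, gives $v\in V^T$.

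Now take $X=X_{T_1}\times X_{T_2}$, and let $L$ consist of the functionals $\ell_v(f,g)=f_v(1)+g_v(1)$. The map $v\mapsto\ell_v$ is injective by the first hypothesis. If $\ell_v$ is bounded by a multiple of $\|f\|_V+\|g\|_V$, then $v\in V^{T_1}\cap V^{T_2}$. Eidelheit's theorem applies, and every functional on $N$ is of the form $f(1)+g(1)$.
\end{proof}

\begin{lemma} \label{lem:Cyclic}
Let $N=\cW m$, where $m$ is annihilated by a non-zero element of $\cW$. If $a\neq b$, then $T_a$ and $T_b$ satisfy the hypotheses of Lemma~\ref{lem:Criterion}.
\end{lemma}
\begin{proof}
Because $\cW$ is an Ore domain \cite{MR}, every element of $N$ has a non-zero annihilator. Put $N_j=\sum_{i\leq j}\C[Z]D^im$. Then $N_j/N_{j-1}\cong\C[Z]/I_j$ for an ideal $I_j$, and $D$ induces surjective $\C[Z]$-linear maps $N_j/N_{j-1}\to N_{j+1}/N_j$. The ideals $I_j$ thus increase and eventually stabilize. From some $j_0$ on, these maps are bijective. Given $V$, choose $j\geq j_0$ with $V\subset N_j$.

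{\em Step 1: $V^{T_a}\cap V^{T_b}\subset N_j$.} Suppose that an element $v$ of the intersection lies in $N_l$ with $l>j$. For some monic $q$ of degree $n$ we have $q(T_a)v\in N_{j+n}\subset N_{l+n-1}$. Modulo $N_{l+n-1}$, this vector equals $(Z-a)^{2n}D^nv$. Since $D^n$ is injective on $N_l/N_{l-1}$, the class of $v$ in this quotient is annihilated by $(Z-a)^{2n}$. It is likewise annihilated by a power of $Z-b$, so it is zero. Hence $v\in N_{l-1}$, and we descend to $N_j$.

{\em Step 2: $N'=\C[T_a]N_j$ is finitely generated over $\C[T_a]$.} Put $u=Z-a$ and $\theta=uD$. From $T_au^{l-1}=u^l(\theta+l+1)$ we obtain, by induction on the degree of a polynomial $p$,
\begin{equation} \label{eq:Indicial}
 u^lp(\theta)\in p(-l-1)u^l+\sum_{0\leq i<l}\C[T_a]u^i\qquad\mbox{if }\deg p\leq l\,.
\end{equation}
Let $v\in N$. Multiplying a non-zero annihilator of $v$ on the left by a power of $u$ gives a relation $\sum_{e=0}^du^ep_e(\theta)v=0$ with $p_d\neq0$. Multiply it by $u^{l-d}$ and apply (\ref{eq:Indicial}). For all large $l$ we have $p_d(-l-1)\neq0$, and therefore $u^lv\in\sum_{i<l}\C[T_a]u^iv$. Thus $\C[T_a]\C[Z]v$ is finitely generated. Apply this to $v=m,Dm,\ldots,D^jm$.

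{\em Step 3: Finite dimension.} The module $N'$ is the direct sum of a finite-dimensional torsion part and a free part $\C[T_a]^s$. The free components of elements of $V$ have degrees at most some $n_0$. By the definition of $V^{T_a}$, the same bound holds for elements of $V^{T_a}\cap N'$. This set therefore spans a finite-dimensional space. By Step~1 it contains $V^{T_a}\cap V^{T_b}$.

{\em Step 4: No common torsion.} Let $v$ be both $T_a$-torsion and $T_b$-torsion, and form the ideals $I_l$ with $v$ in place of $m$. For large $l$ they contain a power of $Z-a$ and a power of $Z-b$, so they equal $\C[Z]$. Hence $\cW v$ is finitely generated over $\C[Z]$. Its $\C[Z]$-torsion is finite-dimensional and invariant under $D$. Taking the trace of $[D,Z]=\one$ shows that this torsion vanishes, so $\cW v$ is free over $\C[Z]$. If $w=u^nw'$ with $w'\in\cW v$ not divisible by $u$, then
\[
 T_aw=(n+2)u^{n+1}w'+u^{n+2}Dw'\,.
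\]
Thus $T_a$ raises the order of vanishing at $Z=a$ by exactly one. If $v\neq0$, the vectors $T_a^nv$ would be linearly independent, contrary to assumption.
\end{proof}

We can now prove Proposition~\ref{prop:Weyl}.

\medskip
\begin{proof}
The proposition holds for cyclic modules. For $N\cong\cW$ it follows from Lemma~\ref{lem:Solutions}.3, because $T_a$ raises the total degree in $Z$ and $D$ by three. For all other cyclic modules it follows from Lemmas~\ref{lem:Criterion} and \ref{lem:Cyclic}.

Let $N$ be arbitrary and $\chi\in N^*$. Consider triples $(N_1,f,g)$, where $N_1$ is a $\cW$-submodule, and $f$ and $g$ are null solutions on $N_1$ for $T_a$ and $T_b$ with $f(1)+g(1)=\chi$ on $N_1$. By Zorn's lemma there is a triple that is maximal under extension. Suppose that $m\notin N_1$, and put $N_2=N_1+\cW m$. Extend $f$ and $g$ to $N_2$ by Lemma~\ref{lem:Solutions}.2. The error $\chi-f(1)-g(1)$ is a functional on the cyclic module $N_2/N_1$. It can be removed by adding to $f$ and $g$ null solutions pulled back from this quotient. This contradicts maximality, so $N_1=N$.
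\end{proof}

\begin{rem}
The argument also covers constraints $C_1,\ldots,C_n$, each with a canonical conjugate. Take $\cM=\cA/\sum_j\cA C_j$. A functional that vanishes on $\bigcap_j\ker C_j\subset\cM$ is a sum of functionals that vanish on the individual kernels. Two constrained states that agree on this intersection are therefore connected by $2n$ flow lines.
\end{rem}

\subsection{Globality and incisiveness} \label{sec:ProofSection}

Countable dimension enters through one observation.

\begin{lemma} \label{lem:Countable}
Let $N$ be a $\C[Z]$-module of at most countable dimension with $(Z-s)N=N$ for all real $s$. Then every element of $N$ is $Z$-torsion.
\end{lemma}
\begin{proof}
Write $v=(Z-s)v_s$ for each real $s$. The uncountably many $v_s$ satisfy a non-trivial finite relation $\sum_sc_sv_s=0$. The non-zero polynomial $\sum_sc_s\prod_{s'\neq s}(Z-s')$, with $s$ and $s'$ ranging over the indices in this relation, annihilates $v$.
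\end{proof}

We now prove Theorem~\ref{th:Section}.

\medskip
\begin{proof}
{\em Part 1.} Every state on $\cO$ extends linearly to $\cM$, so Theorem~\ref{th:Orbits} gives the first bijection. For positivity we argue as in \cite[Section~3.3]{BT}. Write $O\in\cA_{\rm obs}$ as $B+GC$ with $B\in Z'$. Then $[B,C]+[G,C]C=0$, and the two terms vanish separately because $\cA=Z'\oplus\cA C$. As $C$ is not a divisor of zero, $B$ and $G$ both commute with $C$, and so do their adjoints. Thus $B\in\cO$ and $\omega(OO^*)=\omega(BB^*)$ for $\omega\in\Gamma_C$. Positivity on $\cA_{\rm obs}$ is therefore equivalent to positivity on $\cO$. The last assertion follows from the definition of $\epsilon_t$.

{\em Parts 2 and 3.} The map $\tilde\omega\mapsto\tilde\omega\circ\epsilon_t$ between sets of states is surjective if and only if $\epsilon_t$ is injective. It is injective if and only if $\epsilon_t$ is surjective. It remains to show that $\epsilon_t$ is injective when the dimension is countable.

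Let $O\in\cO\cap(Z-t)Z'$. Lemma~\ref{lem:Countable} applies to the quotient of $Z'$ by the span of all $Z^jF$ with $F\in\cF$. It gives a polynomial $p\neq0$ with $p(Z)O=\sum_j(Z-t)^jF_j$ and $F_j\in\cF$. Suppose that $n$ is the least index with $F_n\neq0$. Applying $D^n$ gives $p^{(n)}(Z)O\equiv n!\,F_n$ modulo $(Z-t)Z'$. The left-hand side lies in $(Z-t)Z'$, which forces $F_n=0$, a contradiction. Hence $p(Z)O=0$, and applying $D^{\deg p}$ gives $O=0$.

{\em Part 4.} By parts 1 and 2, $\epsilon_t$ is injective and (iii) implies (ii). Clearly (ii) implies (i). If $\epsilon_t(\cO)\neq\cF$, some hermitian functional $\chi\neq0$ vanishes on this unital $*$-subalgebra. The positive states $\gamma\pm\chi$ of Lemma~\ref{lem:Boas} then lie on the same orbit. Hence (i) implies (iii).

If (iv) holds, the series for complete observables \cite{Dittrich},
\begin{equation} \label{eq:Complete}
 \sum_{n\geq0}\frac{(t-Z)^n}{n!}D^nF\,,
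\end{equation}
terminates for $F=A_i$. It defines an element of $\cO$ that $\epsilon_t$ maps to $A_i$, which gives (iii).

Finally, assume (iii), and let $\cO[Z]$ be the span of all $Z^jO$ with $O\in\cO$. Lemma~\ref{lem:Countable} applies to $\cF[Z]/\cO[Z]$, so this module is $Z$-torsion. We show that it is also torsion-free. Suppose that $B\in\cF[Z]$ and $(Z-s)B=\sum_j(Z-s)^jO_j$, with $s\in\C$ and $O_j\in\cO$. If $O_0\neq0$, its expansion in powers of $Z-s$ with coefficients in $\cF$ starts with a term $(Z-s)^nF$, where $n\geq1$. The expansion of $DO_0$ then starts with $n(Z-s)^{n-1}F\neq0$, which is impossible. Thus $O_0=0$ and $B\in\cO[Z]$. We conclude that $\cF[Z]=\cO[Z]$, which implies (iv).
\end{proof}

\begin{rem}
Countability cannot be dropped from part 2. Take $Z'=\C[Z]\times\C(Z)$ and $\cF=\C\one$, and adjoin $C=-i\hbar\,\md/\md Z$. Then $\cO=\C\times\C$, and $\epsilon_t$ is not injective.
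\end{rem}

\subsection{Example: Gribov copies} \label{sec:Examples}

For a free particle, $h=p^2/2$, we have $Dp=D^2q=0$. The clock then fixes the gauge globally and without ambiguity.

For the harmonic oscillator, $h=(p^2+q^2)/2$, write $D=\partial_Z+\delta$ with $\delta=[\,\cdot\,,h]/(i\hbar)$. An element $\sum_nZ^nF_n$ lies in $\cO$ if and only if $(n+1)F_{n+1}=-\delta F_n$ for all $n$. The derivation $\delta$ is diagonal on normal-ordered monomials, with kernel $\C[h]$. Hence $\cO=\C[h]$. Two almost-positive states are therefore gauge equivalent exactly when they have the same energy moments. Moreover, the physical state $h^n\mapsto(-1)^n$ contains no almost-positive state, because $h$ is a sum of squares, although it meets every $\Sigma_t$.

The existence of copies does not depend on non-unique solutions. The following flow line replaces a state by its time evolute while returning the clock to its initial value.

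\begin{prop} \label{prop:Gribov}
Let $\cF$ be any unital $*$-algebra, $\cA=\cF[Z,E]$, and $C=E+h$ with $h=h^*\in\cF$. Suppose that, in a $*$-representation of $\cF$ on an inner-product space, $h$ has orthonormal eigenvectors $\Psi_1,\Psi_2$ with eigenvalues $h_1,h_2$, where $h_1-h_2=\hbar\Omega\neq0$. Put $\Psi(s)=\sum_jc_je^{-ish_j/\hbar}\Psi_j$, with $s$ real and $|c_1|^2+|c_2|^2=1$. Then the almost-positive states in $\Sigma_0$ defined by $\Psi(0)$ and $\Psi(s)$ are the end points of an entire flow line of $AC$, where
\[
 A=s\one+2\pi i\,Z\left(\one-\frac{C^2}{\hbar^2\Omega^2}\right)\,.
\]
\end{prop}
\begin{proof}
We have $AD=sD+2\pi iZ\,v(D)$ with $v(x)=x+x^3/\Omega^2$. Define $\rho_{jk}\colon\cF[Z]\to\C[Z]$ by $\rho_{jk}(FZ^n)=\langle\Psi_j,F\Psi_k\rangle Z^n$. This map intertwines $D$ with $\partial_Z+i\nu$, where $\nu=(h_j-h_k)/\hbar\in\{0,\pm\Omega\}$. It therefore intertwines $AD$ with
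\[
 T_{jk}=s(\partial_Z+i\nu)+2\pi iZ\,v(\partial_Z+i\nu)\,.
\]
Since $v(i\nu)=0$, the operator $T_{jk}$ is triangular on $\C[Z]$, with diagonal entries $is\nu+2\pi i\,n\,v'(i\nu)$ for $n=0,1,\ldots$. Now $v'(0)=1$ and $v'(\pm i\Omega)=-2$. The diagonal entries are thus distinct, $T_{jk}$ is diagonalizable, and $\exp T_{jk}$ is multiplication by $e^{is\nu}$. The functionals
\[
 \omega_\lambda(m)=\sum_{j,k}\bar c_jc_k\left.\left(e^{\lambda T_{jk}}\rho_{jk}(m)\right)\right|_{Z=0}
\]
are normalized, entire in $\lambda$, and solve (\ref{eq:Flow}). Both $\omega_0$ and $\omega_1$ vanish on $Z\cF[Z]$. On $\cF$ they are the expectation values in $\Psi(0)$ and $\Psi(s)$.
\end{proof}

\begin{ex}
Take $\cF=M_2(\C)$ and $h=\frac12\hbar\Omega\sigma_z$. Here $AD$ preserves the finite-dimensional spaces of elements of bounded degree in $Z$, so exactly one flow line of $AC$ starts at each constrained state. For $s=\pi/\Omega$, this flow maps the state with spin along $+x$ at time $0$ to the state with spin along $-x$ at time $0$. There is no conflict with transversality: along the way, $\omega_\lambda(Z)=s(e^{2\pi i\lambda}-1)/(2\pi i)$ traverses a circle in the complex plane.
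\end{ex}

\begin{rem}
In any deparameterized system, copies can only be reached by delocalizing the clock. Suppose that all states on a chain of flow lines vanish on $(Z-t)^nZ'$, for fixed $t$ and $n$. For $F\in\cF$, let $O_l$ be the sum of the first $l$ terms of (\ref{eq:Complete}). Then $DO_l\in(Z-t)^{l-1}Z'$. Every $A\in\cA$ is a polynomial in $C$ with coefficients in $Z'$, so $ADO_l\in(Z-t)^nZ'$ for large $l$. The value of $O_l$ is then constant along the chain. On $\Sigma_t$ it equals the value of $F$, so the chain contains at most one point of $\Sigma_t$.
\end{rem}

\section{General polynomial constraints} \label{sec:General}

Constraints that are quadratic in the momenta can be deparameterized only under restrictive conditions \cite[Section~4]{BT}. Their orbits nevertheless have the same description.

\begin{theo} \label{th:General}
Let $\cF$ be a polynomial algebra, $\cA=\cF[Z,E]$, and
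\begin{equation} \label{eq:Monic}
 C=E^k+B_{k-1}E^{k-1}+\cdots+B_0\,,\qquad k\geq1\,,\quad B_j\in\cF[Z]\,.
\end{equation}
There is a $Y\in\cF[Z]$ such that statements {\rm(a)--(d)} of Lemma~\ref{lem:Reduction} are equivalent, with $Y_1=Y$ and $Y_2=0$. In particular, any two constrained states that agree on the weak Dirac observables are joined by a single flow line of $YC$. The same conclusion holds for every non-constant constraint in a Weyl algebra of finitely many canonical pairs.
\end{theo}
The last statement reduces to the first. Choose a real phase-space point at which the leading homogeneous part of $C$ does not vanish, and real linear canonical coordinates in which this point lies on the $E$-axis. Then $C$ is a non-zero multiple of an element of the form (\ref{eq:Monic}). The theorem includes, for example, cosmological models with a scalar field and any polynomial potential.

\subsection{Leading terms}

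Let $\cR=\cF[Z]$, filtered by total degree in $Z,A_1,\ldots,A_r$. Its associated graded algebra is $S=\C[x_0,\ldots,x_r]$. Let $\cE$ be the algebra of operators on $\cR$ generated by $\partial_Z$ and by left and right multiplication with $Z$ and the $A_i$. Together with the identity, these operators span a finite-dimensional Lie algebra. Hence $\cE$ is a quotient of an enveloping algebra and is left and right Noetherian \cite{MR}.

For $0\neq P\in\cE$, let $e$ be the least integer such that $P$ raises degrees by at most $e$. Then $P$ induces a non-zero operator $\hat P$ on $S$, homogeneous of degree $e$.

\begin{lemma} \label{lem:Leading}
The operator $\hat P$ is a differential operator with polynomial coefficients. The algebra $\cE$ has a skew field of fractions.
\end{lemma}
\begin{proof}
Suppose that $P$ is a linear combination of products of at most $n$ generators of $\cE$. So is any $j$-fold commutator $Q$ of $P$ with left multiplications by $Z$ and the $A_i$. Thus $Q$ raises degrees by at most $n$. On the other hand, the operator of degree $e+j$ that $Q$ induces on $S$ is the corresponding $j$-fold commutator of $\hat P$ with the $x_i$. The latter therefore vanishes if $e+j>n$. This property characterizes differential operators on $S$.

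Differential operators on $S$ have no divisors of zero, so neither does $\cE$. A Noetherian domain satisfies the left and right Ore conditions \cite{MR}.
\end{proof}

\begin{lemma} \label{lem:Injective}
Let $\hat P$ be a non-zero homogeneous differential operator on $S$. There are homogeneous $y\in S$ of arbitrarily large degree such that $\hat P(yf)\neq0$ for all non-zero homogeneous $f\in S$.
\end{lemma}
\begin{proof}
In the variables $\xi_i=x_i/x_0$, $1\leq i\leq r$, we have
\[
 \hat P\bigl(x_0^ng(\xi)\bigr)=x_0^{n+e}P_ng\,,\qquad P_n=\sum_\beta p_\beta(n,\xi)\,\partial_\xi^\beta\,,
\]
with finitely many polynomials $p_\beta$, not all zero. Order multi-indices lexicographically, and let $\beta$ be the largest one with $p_\beta\neq0$. Choose $\alpha\in\C^r$ and $n_0$ such that $p_\beta(n,\alpha)\neq0$ for $n\geq n_0$. Put $y=x_0^l\prod_i(x_i-\alpha_ix_0)^{\beta_i}$ with any $l\geq n_0$.

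Then $yf=x_0^ng(\xi)$, where $n\geq n_0$ and $g\neq0$ is divisible by $(\xi-\alpha)^\beta$. Let $c\,(\xi-\alpha)^\mu$ be the lexicographically smallest term of the Taylor expansion of $g$ at $\alpha$. Only this term and $p_\beta(n,\alpha)\partial_\xi^\beta$ contribute to the coefficient of $(\xi-\alpha)^{\mu-\beta}$ in $P_ng$. That coefficient is $c\,p_\beta(n,\alpha)\,\mu!/(\mu-\beta)!\neq0$.
\end{proof}

\subsection{Proof of the general description}

We now prove Theorem~\ref{th:General}.

\medskip
\begin{proof}
Division by $C$ identifies $\cM$ with $\bigoplus_{j<k}\cR E^j\cong\cR^k$. The degree of a $k$-tuple is the largest degree of its components. Elements of $\cR$ act by left multiplication on each component, and $E$ acts as $-i\hbar\partial_Z$ plus a matrix of right multiplications. Hence $C$ acts as a $k\times k$ matrix ${\bf C}$ with entries in $\cE$.

We first show that ${\bf C}$ is invertible over the skew field of fractions. The commutator $\Delta=[Z,\cdot\,]$ is a derivation of $\cE$, and each element is annihilated by a power of it. By (\ref{eq:Monic}), $\Delta^k{\bf C}=k!(i\hbar)^kI$. For a non-zero column $w\in\cE^k$, let $l$ be the largest integer with $\Delta^lw\neq0$. Then
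\[
 \Delta^{k+l}({\bf C}w)=\binom{k+l}{k}k!\,(i\hbar)^k\Delta^lw\neq0\,.
\]
Thus ${\bf C}$ is injective on columns over $\cE$. Using common right denominators, it is injective, and hence invertible, over the skew field.

Writing the inverse with a common left denominator gives ${\bf Q}{\bf C}=P\,I$, where ${\bf Q}$ is a matrix over $\cE$ and $0\neq P\in\cE$. Let the entries of ${\bf Q}$ raise degrees by at most $c$, and let $e$ be the degree of $\hat P$. By Lemmas~\ref{lem:Leading} and \ref{lem:Injective}, we can choose $y$ with $\deg y>c-e$ such that $\hat P(yf)\neq0$ for all non-zero homogeneous $f$. Let $Y\in\cR$ have leading term $y$. For $0\neq m\in\cM$,
\[
 \deg(CYm)\geq\deg(PYm)-c=\deg m+\deg y+e-c>\deg m\,.
\]
Lemma~\ref{lem:Solutions}.3 gives $R(\cM,DY)=\cM^*$, and Lemma~\ref{lem:Reduction} completes the proof.
\end{proof}

We close with two examples that delimit the result.

\begin{ex}
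Without a clock, weak Dirac observables cannot be replaced by $\cA_{\rm obs}$. For $C=p^2$ in the Weyl algebra of one canonical pair, $\cA_{\rm obs}=\C[p]$. The element $qp$ is a weak Dirac observable, since $[qp,C]=2i\hbar C$, and its class in $\cM$ is independent of those of $\one$ and $p$. Two constrained states can therefore agree on $\cA_{\rm obs}$ and yet lie on different orbits. The question of \cite[Section~2.4]{BTFrozen} thus has a positive answer for deparameterized systems and a negative one in general.
\end{ex}

\begin{ex}
Some hypothesis on $(\cA,C)$ is needed in Theorems~\ref{th:Orbits} and \ref{th:General}. Let $\cA=M_3(\C[x])$ and $C={\rm diag}(x,x,1)$. Then $\cM$ is the space of complex $3\times2$ matrices, and $\cO$ consists of those with vanishing third row. Constrained states are of the form $m\mapsto{\rm tr}(\rho m)$, and flow lines multiply $\rho$ by invertible matrices on the right. The states
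\[
 \rho=\begin{pmatrix}1&0&0\\0&0&0\end{pmatrix}\,,\qquad
 \rho'=\begin{pmatrix}1&0&0\\0&0&1\end{pmatrix}
\]
agree on $\cO$. They have different ranks and are therefore not gauge equivalent.
\end{ex}

\end{document}
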